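\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Exponential decay below $T_{\mathrm c}$ for infinite-range interactions]{Exponential decay of truncated correlations in the ordered phase of the Ising model with infinite-range interactions}
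\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ferromagnetic Ising model on $\Zd$, $d\geq2$, with translation-invariant couplings of infinite range. We show that if the couplings decay exponentially, then so does the truncated two-point function of the plus state, for every $\beta>\betac$. This was conjectured by Aoun and Khettabi. It follows from a bound by the Green function of a killed random walk that holds throughout the ordered phase. For couplings $\psi(x)\sfe^{-\rho(x)}$, the same bound gives sharp asymptotics in the saturated regime at low temperature and, when the tail is weak, arbitrarily close to the critical point. The proofs use no earlier result on supercritical sharpness. For nearest-neighbour couplings they give a short new proof of the theorem of Duminil-Copin, Goswami and Raoufi.
\end{abstract}

\maketitle

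\section{Introduction}

This paper is about the truncated two-point function $G_\beta(x)=\langle\sigma_0;\sigma_x\rangle^+_\beta$ of the ferromagnetic Ising model on $\Zd$ when the couplings have infinite range. The guiding examples are $J_x=\psi(x)\sfe^{-\rho(x)}$, with $\rho$ a norm and $\psi$ subexponential. Above the critical temperature these models are well understood. The function $G_\beta$ decays exponentially for every $\beta<\betac$~\cite{AOV2}. Its rate of decay $\nu_\beta$ cannot exceed $\rho$, and Aoun, Ioffe, Ott and Velenik~\cite{AIOV} found that it may equal $\rho$ on a whole interval of temperatures. This is called \emph{saturation}. Under suitable assumptions, $G_\beta$ is asymptotically proportional to $J$ in the saturated regime~\cite{AOV2} and has Ornstein--Zernike asymptotics outside of it~\cite{AOV1}.

Much less is known below the critical temperature. For the nearest-neighbour model in dimension $d\geq3$, Duminil-Copin, Goswami and Raoufi~\cite{DGR} proved exponential decay for all $\beta>\betac$, and they note that their result extends to finite range. A simpler proof was recently found by Gunaratnam, Panagiotis, Panis and Severo~\cite{GPPS}. The argument of~\cite{DGR} relies on the coarse graining of Pisztora~\cite{Pis} and on the slab theorem of Bodineau~\cite{Bod} (see also~\cite{Sev}), who points out that unbounded range would need a more delicate treatment. For infinite range, the results in the literature that we know of are perturbative. Aoun and Khettabi~\cite{AK} established saturation at very low temperature by comparing $G_\beta$ with a killed random walk, and power-law couplings were treated by a cluster expansion in~\cite{ABMRW}. Aoun and Khettabi conjectured~\cite[Conjecture~3.8]{AK} that exponential decay of $J$ implies $\nu_\beta>0$ for \emph{every} $\beta>\betac$. They observed that the method used for $\beta<\betac$ is not available there, because the double random current is not known to be monotonic.

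We prove this conjecture in every dimension $d\geq2$, without assuming any lattice symmetry. More precisely, we show that a comparison with a killed random walk holds in the entire ordered phase. From this comparison we also obtain the sharp asymptotics predicted in the saturated regime by~\cite[Conjecture~3.9(1)]{AK}, in two ranges of parameters.

The proof has two independent parts. The first is a short argument for long-range order in a box with \emph{free} boundary conditions, at distances comparable to the size of the box. It combines two known ideas. One is to integrate Lebowitz's inequality~\cite{Leb} in $\beta$, as Lebowitz and Pfister~\cite{LP} did for the surface tension. The other is to use analyticity in a boundary field, as in~\cite{MMP,Bod}. The second part bounds $G_\beta$ by an event which involves only two \emph{independent} FK-Ising configurations, so that monotonicity can be used. It starts from the expansion of two Ising copies in terms of their product, which underlies the representation of double currents in~\cite{Lis}. It ends by counting contacts and sprinkling, in the spirit of~\cite{DERST}.

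\section{Models and notations}

\subsection{Graphs}
Throughout, $d\geq2$, $\norm{\cdot}$ is the supremum norm, $\Lambda_n=\{x\in\Zd:\norm{x}\leq n\}$, and $*$ denotes convolution on $\Zd$. Two points are \emph{adjacent} if their $\ell^1$-distance is $1$, and connectedness of subsets of $\Zd$ refers to this relation. For a finite set $H$, let $\partial H$ be the set of its points that are adjacent to $H^c$. Every hyperplane $\{x_i=j\}$ that meets $H$ also meets $\partial H$. Hence
\begin{equation}\label{eq:diam}
|\partial H|\geq1+\diam H\qquad\text{if $H$ is connected.}
\end{equation}
Call a finite set $H$ \emph{simple} if $H$ and $H^c$ are both connected. In that case $\partial H$ determines $H$, and it is connected for the relation $\norm{x-y}=1$; see~\cite[Lemma~2.1]{DP} or~\cite{Tim}. It follows that at most $C(d)^n$ simple sets with $|\partial H|=n$ contain a given point.

The \emph{content} of a finite set $\Gamma\subset\Zd$ is
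\[
\calL(\Gamma)=\min\Bigl\{\sum_i(1+\diam S_i)\;:\;S_1,\dots,S_m\subset\Zd\text{ cover }\Gamma\Bigr\}.
\]

\subsection{Interaction}\label{sec:interaction}
An \emph{interaction} is an even summable function $J:\Zd\to[0,\infty)$, with $J_0=0$, whose support generates the group $\Zd$. An \emph{edge} is a pair $e=\{u,v\}$ with $J_e:=J_{u-v}>0$, and its length is $\norm{u-v}$. The condition on the support is harmless. Without it, the model splits into independent copies of a model on some $\mathbb Z^{d'}$, and for exponentially decaying couplings $d'\leq1$ forces $\betac=\infty$.

Fix finitely many vectors of the support that generate $\Zd$. An edge is \emph{basic} if its endpoints differ by one of them, and $J_*>0$ is the smallest coupling of a basic edge. Write each unit vector as a fixed signed sum of these vectors. Going from $x$ to $y$ one coordinate at a time then gives a canonical path of basic edges. It stays within a bounded distance of the smallest box containing $x$ and $y$. The canonical paths with $x,y\in\Lambda_n$ use any given edge at most $Cn^{d+1}$ times in total.

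\subsection{Percolation configurations}
A configuration $\omega$ is a set of edges, called open. Its connected components are called \emph{clusters}. We write $\omega|_Q$ for the set of open edges with both endpoints in $Q$.

\subsection{Constants}
The letters $c,C$ stand for positive constants that may differ from one occurrence to the next. They never depend on the volume or on the points under consideration.

\subsection{Ising model}
Write $\sigma_A=\prod_{u\in A}\sigma_u$. For finite $\Lambda\subset\Zd$ and $\eta\geq0$, let $\langle\cdot\rangle^\eta_{\Lambda;\beta}$ be the expectation on $\{\pm1\}^\Lambda$ with weights
\[
\exp\Bigl(\beta\sum_{e\subset\Lambda}J_e\sigma_e+\eta\beta\sum_{u\in\Lambda,\,v\notin\Lambda}J_{u-v}\sigma_u\Bigr),
\]
and let $Z^\eta_{\Lambda;\beta}$ be the partition function. The value $\eta=0$ gives the free boundary condition, and $\eta=1$ gives the plus boundary condition, which we denote by $+$. The limit $\langle\cdot\rangle_\beta^+$ as $\Lambda\uparrow\Zd$ exists, is translation invariant and is mixing. We set
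\[
m^*(\beta)=\langle\sigma_0\rangle^+_\beta,\qquad \betac=\inf\{\beta:m^*(\beta)>0\},\qquad G_\beta(x)=\langle\sigma_0\sigma_x\rangle_\beta^+-m^*(\beta)^2 .
\]
The inverse correlation length in the direction $s$ is $\nu_\beta(s)=-\lim_n\frac1n\log G_\beta(ns)$, where $ns$ is rounded to the lattice; see~\cite{AK}.

\subsubsection{Correlation inequalities and the Lee--Yang theorem}
Consider ferromagnetic pair interactions with nonnegative fields on a finite set. We use the following facts; see~\cite{FV} for the first and the third.

\emph{Griffiths' inequalities.} The correlations $\langle\sigma_A\rangle$ are nonnegative and increase with the couplings and the fields. Moreover $\langle\sigma_A\sigma_B\rangle\geq\langle\sigma_A\rangle\langle\sigma_B\rangle$.

\emph{Lebowitz's inequality}~\cite{Leb}. If the couplings and fields of $\langle\cdot\rangle$ are at least those of $\langle\cdot\rangle'$, then
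\begin{equation}\label{eq:Lebowitz}
\bigl|\langle\sigma_B\rangle\langle\sigma_A\sigma_B\rangle'-\langle\sigma_B\rangle'\langle\sigma_A\sigma_B\rangle\bigr|\leq\langle\sigma_A\rangle-\langle\sigma_A\rangle' .
\end{equation}
Indeed, for independent samples and $\tau=\sigma\sigma'$, the law of $\sigma$ given $\tau$ is ferromagnetic. So $\sigma_A(1-\tau_A)(1\pm\tau_B)$ has nonnegative mean.

\emph{Lee--Yang theorem.} The partition function with complex fields $(h_u)$ does not vanish if $\operatorname{Re}h_u>0$ for all $u$.

\subsubsection{FK-Ising model}
Take a finite set of vertices and a family of edges with summable couplings $K_e\geq0$. Loops and parallel edges are allowed. The FK-Ising measure gives $\omega$ a weight $2^{k(\omega)}\prod_{e\in\omega}(\sfe^{2K_e}-1)$, where $k(\omega)$ is the number of clusters. The following properties are standard~\cite{Gri}.

\emph{Finite energy.} Given all other edges, $e$ is open with probability at least $\tanh K_e$.

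\emph{Monotonicity.} Conditioning on some edges amounts to contracting the open ones and deleting the closed ones. The measure increases stochastically when couplings are increased or vertices are identified. An edge can be split into parallel edges whose couplings add up to $K_e$ without changing the law of the clusters.

\emph{Edwards--Sokal coupling.} Take $K_e=\beta J_e$. For the \emph{free} measure, on the edges contained in $\Lambda$, the probability that $x$ and $y$ are connected is $\langle\sigma_x\sigma_y\rangle^0_{\Lambda;\beta}$. For the \emph{wired} measure, on the edges meeting $\Lambda$ and with $\Lambda^c$ identified to one vertex, the probability that all points of $A$ are connected to $\Lambda^c$ is at most $\langle\sigma_A\rangle^+_{\Lambda;\beta}$.

\subsubsection{Saturation}
Let $\rho$ be a norm. We call $\psi:\Zd\to(0,\infty)$ \emph{admissible} if it is even and summable, if $\psi(x+z)/\psi(x)\to1$ as $x\to\infty$ for every $z$, and if there is a summable $\varphi\geq0$ such that
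\begin{equation}\label{eq:admissible}
\psi(z)\psi(z')\leq\psi(z+z')\bigl(\varphi(z)+\varphi(z')\bigr)\qquad\text{for all }z,z'.
\end{equation}
Then $\log\psi(x)=o(\norm x)$, and $\psi*\psi\leq C_\psi\psi$ with $C_\psi=2\sum\varphi$. The two usual families are admissible. For $\psi=\rho^{-\alpha}$ with $\alpha>d$ and $\psi(0)=1$, take $\varphi=C\psi$. For $\psi=\exp(-\tilde c\rho^{\kappa})$ with $\tilde c>0$ and $0<\kappa<1$, take $\varphi=\psi^{2-2^\kappa}$.

A sequence $x_n\to\infty$ in $\Zd$ is \emph{regular} if $\ell(z)=\lim_n\bigl(\rho(x_n+z)-\rho(x_n)\bigr)$ exists for every $z\in\Zd$. By convexity, $x_n=nx_1$ is always regular. So is any sequence whose direction tends to a point $s$ at which $\rho$ is differentiable. In the latter case $\ell(z)=t\cdot z$, where $t=\nabla\rho(s)$ is the vector dual to $s$.

\section{Main results and conjectures}

Our first result is~\cite[Conjecture~3.8]{AK}.

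\begin{theorem}\label{thm:decay}
Let $d\geq2$, and let $J$ be an interaction with $\sum_x\sfe^{a\norm x}J_x<\infty$ for some $a>0$. For every $\beta>\betac$ there exist $c,C>0$ such that
\[
0\leq G_\beta(x)\leq C\sfe^{-c\norm x}\qquad\text{for all }x\in\Zd .
\]
In particular, $\nu_\beta(s)>0$ in every direction $s$.
\end{theorem}

Together with~\cite{AOV2}, this shows that the models of~\cite{AK} have a finite correlation length at every $\beta\neq\betac$. Theorem~\ref{thm:decay} is a consequence of the next result, a non-perturbative counterpart of~\cite[Lemma~5.2]{AK}.

\begin{theorem}\label{thm:walk}
Let $J^0$ be an interaction with $\sum_x\norm xJ^0_x<\infty$, and let $\beta_0>\betac(J^0)$. There exists $\lambda=\lambda(J^0,\beta_0)>0$ such that the following holds for every interaction $J\geq J^0$, every $\beta\geq\beta_0$ and every $R\geq1$. With
\[
E(x)=\sfe^{-\lambda\beta(1+\norm x)/R}\qquad\text{and}\qquad J^R_x=J_x\ind_{\norm x>R},
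\]
one has
\begin{equation}\label{eq:walk}
G_\beta\leq4\sum_{k\geq0}E*(4\beta J^R*E)^{*k}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Apply Theorem~\ref{thm:walk} with $J^0=J$ and $\beta_0=\beta$, and let $c=\min\{a/2,\lambda\beta/(2R)\}$. With $C$ independent of $R$,
\[
\sum_x\sfe^{c\norm x}E(x)\leq CR^d\qquad\text{and}\qquad\sum_x\sfe^{c\norm x}J^R_x\leq C\sfe^{-aR/2}.
\]
Choose $R$ so that $4\beta C^2R^d\sfe^{-aR/2}\leq1/2$. The triangle inequality and~\eqref{eq:walk} then give $\sum_x\sfe^{c\norm x}G_\beta(x)<\infty$. The lower bound is Griffiths' inequality.
\end{proof}

The next result gives sharp asymptotics in the saturated regime. In case (1), bounds up to constants were obtained in~\cite[Theorem~3.5]{AK}. Case (2) shows that saturation in the ordered phase is not only a low-temperature phenomenon.

\begin{theorem}\label{thm:saturation}
Let $\rho$ be a norm and let $\psi$ be admissible. Consider either of the following cases.
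\begin{enumerate}
\item $J_x=\psi(x)\sfe^{-\rho(x)}$ for all large $x$, and $\beta$ is large enough.
\item $J_x=J^0_x+\varepsilon\psi(x)\sfe^{-\rho(x)}$ for $x\neq0$, where $J^0$ is a finite-range interaction, and $\beta\geq\beta_0>\betac(J^0)$. Here $\rho\leq\delta\norm\cdot$ for a suitable $\delta=\delta(J^0,\beta_0)>0$, and $0<\varepsilon\leq\varepsilon_0(J^0,\beta_0,\psi)$.
\end{enumerate}
Then $\nu_\beta=\rho$, and along every regular sequence
\begin{equation}\label{eq:sharp}
\lim_{n\to\infty}\frac{G_\beta(x_n)}{J_{x_n}}=\beta\sum_{y,z\in\Zd}G_\beta(y)G_\beta(z)\,\sfe^{-\ell(z-y)}\in(0,\infty).
\end{equation}
When $\ell(z)=t\cdot z$, the limit is $\beta\bigl(\sum_y\sfe^{t\cdot y}G_\beta(y)\bigr)^2$.
\end{theorem}

Finally, we state the estimate which replaces the slab theorem of~\cite{Bod}. It allows unbounded range, and it holds for $d=2$ without planarity.

\begin{theorem}\label{thm:free}
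Let $J$ be an interaction with $\sum_x\norm xJ_x<\infty$, and let $\beta>\beta'>\betac$. Then
\[
\liminf_{n\to\infty}\frac1{|\Lambda_n|^2}\sum_{x,y\in\Lambda_n}\langle\sigma_x\sigma_y\rangle^0_{\Lambda_{2n};\beta}\geq m^*(\beta')^2 .
\]
\end{theorem}

We now record what these results leave open.

\subsubsection{Sharp asymptotics for $\beta>\betac$}
We prove the first part of~\cite[Conjecture~3.9]{AK} only in the two cases of Theorem~\ref{thm:saturation}. We do not prove its second part, which concerns Ornstein--Zernike asymptotics. The obstacle is that the rate $\lambda$ in Theorem~\ref{thm:walk} is not sharp. For nearest-neighbour Bernoulli percolation, the analogous question was recently settled in~\cite{AK26,FH}.

\begin{openproblem}
For $d\geq3$ and $\beta>\betac$, prove Ornstein--Zernike asymptotics for $G_\beta$ when $\nu_\beta<\rho$ in every direction.
\end{openproblem}

\subsubsection{Behaviour at $\betac$}
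Our argument needs an interval of ordered temperatures below $\beta$, so it says nothing about $\betac$ itself.

\begin{openproblem}
Prove that $m^*(\betac)=0$ for every exponentially decaying interaction, without assuming reflection positivity.
\end{openproblem}

\subsection{Organisation of the paper}
Section~\ref{sec:free} contains the proof of Theorem~\ref{thm:free} and the block estimate that follows from it. Theorem~\ref{thm:walk} is proved in Section~\ref{sec:walk}, and Theorem~\ref{thm:saturation} in Section~\ref{sec:sat}.

\section{Weak boundary conditions}\label{sec:free}

The first lemma says that an arbitrarily weak boundary field selects the plus state.

\begin{lemma}\label{lem:weak}
Let $(\Lambda^{(n)})$ be finite sets such that every point of $\Zd$ belongs to all but finitely many of them. For all $\beta,\eta>0$, $\langle\sigma_0\rangle^\eta_{\Lambda^{(n)};\beta}\to m^*(\beta)$.
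\end{lemma}

We first derive Theorem~\ref{thm:free} from it.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $m=m^*(\beta')$, $0<\eta<m/2$ and $\Lambda=\Lambda_{2n}$. The constants below do not depend on $\eta$ or $n$. For $b\in[\beta',\beta]$, set
\[
F(b)=\log\frac{Z^\eta_{\Lambda;b}}{Z^0_{\Lambda;b}}\qquad\text{and}\qquad\Delta_e(b)=\langle\sigma_e\rangle^\eta_{\Lambda;b}-\langle\sigma_e\rangle^0_{\Lambda;b}\geq0 .
\]
Since $J$ has a finite first moment,
\[
0\leq F(b)\leq\eta b\sum_{u\in\Lambda,\,v\notin\Lambda}J_{u-v}\leq C\eta n^{d-1}.
\]
Also $F'(b)\geq\sum_{e\subset\Lambda}J_e\Delta_e(b)$, because the boundary term in the derivative is nonnegative. By the mean value theorem, there is $b\in[\beta',\beta]$ such that
\begin{equation}\label{eq:energy}
\sum_{e\subset\Lambda\text{ basic}}\Delta_e(b)\leq C\eta n^{d-1}.
\end{equation}

By Lemma~\ref{lem:weak} and translation invariance, for $n$ large we have $\langle\sigma_u\rangle^\eta_{\Lambda;\beta'}\geq m-\eta$ for all $u\in\Lambda_{3n/2}$. Griffiths' inequalities then give $\langle\sigma_u\sigma_y\rangle^\eta_{\Lambda;b}\geq(m-\eta)^2$ for all $u,y\in\Lambda_{3n/2}$. Define
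\[
r_y(u)=\frac{\langle\sigma_u\sigma_y\rangle^0_{\Lambda;b}}{\langle\sigma_u\sigma_y\rangle^\eta_{\Lambda;b}},\qquad\text{so that }r_y(y)=1 .
\]
For an edge $e=\{u,v\}$ in $\Lambda_{3n/2}$, apply~\eqref{eq:Lebowitz} with $\sigma_A=\sigma_e$ and $\sigma_B=\sigma_u\sigma_y$. This gives
\[
|r_y(u)-r_y(v)|\leq(m-\eta)^{-4}\Delta_e(b).
\]
Sum this along the canonical path from $x$ to $y$, and average over $x,y\in\Lambda_n$. Each edge is used at most $Cn^{d+1}$ times, so~\eqref{eq:energy} yields
\[
\frac1{|\Lambda_n|^2}\sum_{x,y\in\Lambda_n}\bigl(1-r_y(x)\bigr)\leq Cn^{1-d}\sum_{e\subset\Lambda\text{ basic}}\Delta_e(b)\leq C\eta .
\]
Since $\beta\geq b$, the average in the statement is at least $(m-\eta)^2(1-C\eta)$ for $n$ large. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Write $f_n(\eta)=\langle\sigma_0\rangle^\eta_{\Lambda^{(n)};\beta}$. Suppose first that $\eta\geq1$. Then $f_n(\eta)\geq f_n(1)\geq m^*(\beta)$. For an upper bound, freeze all spins outside $\Lambda_j$ to $+1$. This gives the plus measure in $\Lambda_j$ with additional fields that tend to $0$ as $n\to\infty$. So $\limsup_nf_n(\eta)\leq\langle\sigma_0\rangle^+_{\Lambda_j;\beta}$ for every $j$, and $f_n(\eta)\to m^*(\beta)$.

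Now let $\operatorname{Re}\eta>0$, and let $Z(\eta,h)$ be the partition function with an additional field $h$ at the origin. By the Lee--Yang theorem and Hurwitz's theorem, $Z(\eta,h)\neq0$ if $h=0$ or $\operatorname{Re}h>0$. Thus $f_n$ is analytic on the right half-plane, and
\[
\cosh h+f_n(\eta)\sinh h=Z(\eta,h)/Z(\eta,0)\neq0\qquad\text{for }\operatorname{Re}h>0 .
\]
The values of $-\coth h$ with $\operatorname{Re}h>0$ cover the disc $\{|w+2|<1\}$. Hence the analytic functions $1/(f_n+2)$ are bounded by $1$. They converge to a constant on $[1,\infty)$. By Vitali's theorem, they converge to that constant on the whole half-plane.
\end{proof}

We turn Theorem~\ref{thm:free} into a block estimate of the kind introduced in~\cite{Pis}. Let $J$ have a finite first moment. Let $\beta_1>\betac$ be a continuity point of the nondecreasing function $m^*$, and put $\theta=m^*(\beta_1)>0$. For $N\geq1$ and an \emph{index} $z\in\Zd$, let $B_z$, $\hat B_z$, $Q_z$ and $Q_z^+$ be the translates by $(2N+1)z$ of
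\[
\Lambda_N,\qquad\Lambda_{3N+1},\qquad\Lambda_{6N+2},\qquad\Lambda_{20N}.
\]
The \emph{blocks} $B_z$ partition $\Zd$, and $\hat B_z$ is a union of $3^d$ blocks. Set $L=\diam Q_z=12N+4$. Call $z$ \emph{good} for $\omega$ if both of the following hold:
\begin{itemize}
\item[(i)] some cluster of $\omega|_{Q_z}$ has at least $\frac23\theta|\Lambda_N|$ vertices in each block of $\hat B_z$;
\item[(ii)] fewer than $\frac43\theta|\Lambda_N|$ vertices of $B_z$ lie in clusters of $\omega|_{Q_z^+}$ with at least $\sqrt N$ vertices.
\end{itemize}
Suppose that $N$ is large and that $z,z'$ are good and adjacent. Then $Q_{z'}\subset Q_z^+$, and counting vertices in $B_z$ shows that the two clusters given by (i) intersect.

\begin{lemma}\label{lem:block}
For every $\varepsilon>0$, the following holds for $N$ large. Let $V\supset Q_z^+$ be finite. Let $\omega$ follow the free FK-Ising measure on $V$, with couplings $\beta_1J_e$ on the edges of length at most $L$ and $0$ on the others. Given all edges not contained in $Q_z^+$, the index $z$ is good with probability at least $1-\varepsilon$.
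\end{lemma}

\begin{proof}
We start with an upper bound on densities. Let $B$ be a block. Consider any free FK-Ising measure with couplings at most $\beta_1J$, possibly conditioned on edges whose endpoints are at distance more than $N$ from $B$. Let $X_B$ be the proportion of vertices of $B$ whose cluster has at least $\sqrt N$ vertices.

Fix $k,j\geq1$, take distinct $x_1,\dots,x_k\in B$, and let $A=\bigcup_i(x_i+\Lambda_j)$. For $N$ large, if all the $x_i$ are counted in $X_B$, then they are all connected to $A^c$. By monotonicity and the Edwards--Sokal coupling, this has probability at most $\langle\sigma_{x_1}\cdots\sigma_{x_k}\rangle^+_{A;\beta_1}$. As the mutual distances of the $x_i$ tend to infinity, this bound tends to $(\langle\sigma_0\rangle^+_{\Lambda_j;\beta_1})^k$. Averaging over the $x_i$ and then letting $j\to\infty$, we get $\limsup_N\bbE X_B^k\leq\theta^k$ for every $k$. Hence, uniformly over these measures,
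\begin{equation}\label{eq:upper}
X_B\leq\theta+o(1)\qquad\text{with probability }1-o(1).
\end{equation}
An edge of length at most $L$ that is not contained in $Q_z^+$ has both endpoints at distance more than $N$ from $B_z$. So~\eqref{eq:upper} gives (ii).

Condition (i) is increasing, and all edges in $Q_z$ have length at most $L$. It is therefore enough to prove (i) under the free measure on $Q_z$. For a cluster $\calC$, let $p_{\calC}=|\calC\cap\hat B_z|/|\hat B_z|$, and let $p=\max_{\calC}p_{\calC}$. By Theorem~\ref{thm:free} and the continuity of $m^*$ at $\beta_1$,
\[
\bbE\sum_{\calC}p_{\calC}^2\geq\theta^2-o(1).
\]
Let $X$ be the average of $X_B$ over the blocks of $\hat B_z$. Clusters with fewer than $\sqrt N$ vertices contribute $o(1)$ to the sum. So $\sum_{\calC}p_{\calC}^2\leq pX+o(1)$ and $p\leq X+o(1)$. With~\eqref{eq:upper}, this forces $p\to\theta$ in probability. By~\eqref{eq:upper} again, the cluster achieving $p$ has density at most $\theta+o(1)$ in each of the $3^d$ blocks. Its density in each of them is therefore $\theta+o(1)$, which proves (i).
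\end{proof}

\section{Comparison with a killed random walk}\label{sec:walk}

In this section $J^0$, $\beta_0$, $J$ and $\beta$ are as in Theorem~\ref{thm:walk}. Basic edges and $J_*$ refer to $J^0$. Fix a finite set $\Lambda$, let $\calE_\Lambda$ be the set of edges meeting it, and set all spins outside $\Lambda$ equal to $+1$. Write $a_e=\tanh(\beta J_e)$, with the convention that $a_e=0$ if the pair $e$ is not an edge.

For a nonempty set $\Gamma\subset\Lambda$ and $v\notin\Gamma$, define $K_v=\sum_{u\in\Gamma}\artanh(a_{\{u,v\}}^2)$ and
\[
Z_\pm(\Gamma)=\sum_{\sigma,\sigma'\in\{\pm1\}^{\Lambda\setminus\Gamma}}\exp\Bigl(\beta\sum_{e\in\calE_\Lambda:\,e\cap\Gamma=\emptyset}J_e(\sigma_e+\sigma'_e)\pm\sum_{v\notin\Gamma}K_v\sigma_v\sigma'_v\Bigr).
\]
These are the partition functions of two copies of the model with $\Gamma$ deleted. The copies are joined by \emph{rungs} of strength $K_v$, which are ferromagnetic in $Z_+$ and antiferromagnetic in $Z_-$. The main estimate of this section is the following.

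\begin{lemma}\label{lem:rungs}
There exists $\lambda=\lambda(J^0,\beta_0)>0$ such that $Z_-(\Gamma)\leq2\sfe^{-\lambda\beta\calL(\Gamma)}Z_+(\Gamma)$ for all $\Lambda$ and $\Gamma$.
\end{lemma}

We postpone its proof and first explain how it controls the two-point function.

\subsection{Expansion of two copies}
Let $0,x\in\Lambda$. Let $\bbE$ be the expectation over two independent samples $\sigma,\sigma'$ of $\langle\cdot\rangle^+_{\Lambda;\beta}$, and put $\tau=\sigma\sigma'$. Up to a constant, the weight of an edge is
\begin{equation}\label{eq:edge}
(1+a_e\sigma_e)(1+a_e\sigma'_e)=(1+a_e^2\tau_e)+a_e\sigma_e(1+\tau_e).
\end{equation}
Consider the finite sets $\xi\subset\calE_\Lambda$ whose vertices of odd degree in $\Lambda$ are exactly those of $\{0\}\triangle\{x\}$. Define a nonnegative measure on such sets $\xi$ and on $\tau\in\{\pm1\}^\Lambda$ by
\[
W(\xi,\tau)=\frac{2^{|\Lambda|}}{\tilde Z^2}\prod_{e\in\xi}a_e(1+\tau_e)\prod_{e\in\calE_\Lambda\setminus\xi}(1+a_e^2\tau_e),\qquad\tilde Z=\sum_\sigma\prod_{e\in\calE_\Lambda}(1+a_e\sigma_e).
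\]
Expand the product of the weights~\eqref{eq:edge} and sum over $\sigma$ at fixed $\tau$. For every function $f$ and every finite $F\subset\calE_\Lambda$, this gives
\begin{equation}\label{eq:insertion}
W\bigl[f(\tau);F\subset\xi\bigr]=\bbE\Bigl[\sigma_0\sigma_xf(\tau)\prod_{e\in F}\kappa_e\Bigr],\qquad\kappa_e=\frac{a_e(\sigma_e+\sigma'_e)}{(1+a_e\sigma_e)(1+a_e\sigma'_e)}.
\end{equation}
Since $\sigma_0\sigma_x(1-\tau_x)=\sigma_0(\sigma_x-\sigma'_x)$, we obtain
\begin{equation}\label{eq:rep}
\langle\sigma_0;\sigma_x\rangle^+_{\Lambda;\beta}=2W[\tau_x=-1].
\end{equation}
Next, $|\kappa_e|\leq2a_e/(1-a_e)^2=\frac12(\sfe^{4\beta J_e}-1)$, and $\min\{1,\frac12(\sfe^{4u}-1)\}\leq4u$ for $u\geq0$. Apply~\eqref{eq:insertion} after dropping from $F$ the edges for which the bound on $|\kappa_e|$ exceeds $1$. This yields
\begin{equation}\label{eq:long}
W[F\subset\xi]\leq\prod_{e\in F}4\beta J_e .
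\end{equation}

A \emph{walk} from $0$ to $x$ is a sequence $\pi=(x_0,y_0,\dots,x_k,y_k)$ with $k\geq0$, $x_0=0$ and $y_k=x$. Its \emph{jumps} are the pairs $\{y_{i-1},x_i\}$, and its weight is
\[
\mathsf w(\pi)=\prod_{i=0}^kE(y_i-x_i)\prod_{i=1}^k4\beta J^R_{x_i-y_{i-1}} .
\]

\begin{lemma}\label{lem:walk}
For every set $\calE$ of edges,
\[
W\bigl[\tau_x=-1,\ \xi\cap\calE=\emptyset\bigr]\leq2\sum_{\pi}\mathsf w(\pi),
\]
where the sum runs over the walks from $0$ to $x$ with no jump in $\calE$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Take $\calE=\emptyset$ in Lemma~\ref{lem:walk}, use~\eqref{eq:rep}, and let $\Lambda\uparrow\Zd$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $\gamma$ be the connected component of $x$ in $\xi$, and let $\Gamma$ be its set of vertices. If $W(\xi,\tau)>0$, then $\tau$ is constant on $\Gamma$. When this constant is $-1$, we have $\Gamma\subset\Lambda$, and then $0\in\Gamma$ by parity.

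Fix a possible value $\gamma$ of the component with $0\in\Gamma\subset\Lambda$, and fix $\tau_x=\pm1$. The edges inside $\Gamma$ contribute to $W$ a factor that depends only on $\gamma$. The edges between $\Gamma$ and a vertex $v\notin\Gamma$ are not in $\xi$, so they contribute
\[
\prod_{u\in\Gamma}\bigl(1\pm a_{\{u,v\}}^2\tau_v\bigr)=\sfe^{\pm K_v\tau_v}\prod_{u\in\Gamma}\bigl(1-a_{\{u,v\}}^4\bigr)^{1/2}.
\]
The rest of $\xi$ avoids $\Gamma$ and has even degrees in $\Lambda\setminus\Gamma$. Summing over it undoes the expansion~\eqref{eq:edge} and restores two copies of the model on $\Lambda\setminus\Gamma$. Thus $W[\gamma,\tau_x=\pm1]$ equals $Z_\pm(\Gamma)$ times a factor that does not depend on the sign. By Lemma~\ref{lem:rungs},
\begin{equation}\label{eq:gamma}
W[\gamma,\tau_x=-1]\leq2\sfe^{-\lambda\beta\calL(\Gamma)}\,W[\gamma].
\end{equation}

We now extract a walk from $\gamma$. Take a self-avoiding path from $0$ to $x$ in $\gamma$, and a cover of $\Gamma$ that achieves $\calL(\Gamma)$. Set $u_0=0$. Given $u_j$, pick a set of the cover that contains $u_j$, and let $v_j$ be the last vertex of the path in this set. Stop if $v_j=x$. Otherwise let $u_{j+1}$ be the vertex that follows $v_j$ on the path. No set of the cover is picked twice, so
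\[
\sum_j\bigl(1+\norm{v_j-u_j}\bigr)\leq\calL(\Gamma).
\]
Among the edges $\{v_j,u_{j+1}\}$, keep as jumps those of length more than $R$. This gives a walk $\pi$ whose jumps are distinct edges of $\gamma$. Each discarded edge has length at most $R$, so $\sum_i(1+\norm{y_i-x_i})\leq R\,\calL(\Gamma)$. Equivalently,
\[
\sfe^{-\lambda\beta\calL(\Gamma)}\leq\prod_iE(y_i-x_i).
\]
Sum~\eqref{eq:gamma} over the components $\gamma$ that produce a given walk $\pi$, and use~\eqref{eq:long} for its jumps. The result is at most $2\mathsf w(\pi)$. If $\xi\cap\calE=\emptyset$, then $\pi$ has no jump in $\calE$.
\end{proof}

\subsection{The cost of antiferromagnetic rungs}

\noindent\emph{Idea of the proof of Lemma~\ref{lem:rungs}.}
An open antiferromagnetic rung cannot be satisfied if both of its endpoints are connected to the plus boundary. By Lemma~\ref{lem:block} and a Peierls argument, the large clusters of both copies come close to $\Gamma$ at a number of common places that is at least proportional to $\calL(\Gamma)$. At each of them, sprinkling has a positive chance of creating such a rung.

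\begin{proof}[Proof of Lemma~\ref{lem:rungs}]
All constants in this proof depend only on $J^0$ and $\beta_0$.

\smallskip\noindent\emph{Step 1: an FK-Ising event.}
Consider the graph made of two copies of the edges of $\calE_\Lambda$ that avoid $\Gamma$, together with the rungs. The vertices outside $\Lambda$, in both copies, are identified to a single vertex. Let $\Phi$ be its FK-Ising measure, with couplings $\beta J_e$ and $K_v$. Let $\mathcal A$ be the increasing event that some $v\notin\Gamma$ has an open rung and is connected to $\Lambda^c$ within each of the two copies.

Expand $Z_\pm(\Gamma)$ using $\sfe^{\pm K\sigma\sigma'}=\sfe^{-K}\bigl(1+(\sfe^{2K}-1)\ind_{\sigma\sigma'=\pm1}\bigr)$, as is usual for frustrated systems~\cite{New}. In both cases, a configuration of open edges has the same edge weights, multiplied by the number of spin configurations compatible with it. For $Z_+$, this number is $2$ to the power of the number of clusters that avoid $\Lambda^c$. For $Z_-$, it is at most that, and it is zero on $\mathcal A$. Therefore
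\begin{equation}\label{eq:frustration}
Z_-(\Gamma)/Z_+(\Gamma)\leq\Phi(\mathcal A^c).
\end{equation}

\smallskip\noindent\emph{Step 2: independent configurations.}
Fix a continuity point $\beta_1\in(\betac(J^0),\beta_0)$ of the magnetisation of $J^0$. Let $\varepsilon>0$ be a small constant that depends only on $d$, chosen in Step~4. Let $N$ be large enough for Lemma~\ref{lem:block}, applied to $J^0$, and large compared with the constants of Section~\ref{sec:interaction}. Put $V=\Lambda_M\setminus\Gamma$, with $M$ so large that $\Lambda_M$ contains all the boxes used below. Edges of $V$ with both endpoints outside $\Lambda$ can be added to the graph of Step~1 as loops, which changes nothing.

In each copy, split off from every basic edge two parallel edges with coupling $\frac12(\beta-\beta_1)J_*$. Sample these edges and the rungs first, using finite energy, and then use monotonicity for the others. This shows that $\Phi$ stochastically dominates the superposition of the following independent configurations:
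\begin{itemize}
\item in the first copy, a sample $\omega$ of the free FK-Ising measure on $V$ with couplings $\beta_1J^0_e$ on the edges of length at most $L$;
\item in the first copy, two Bernoulli percolations $\zeta$ and $\chi$ on the basic edges of $V$, with parameter $\tanh\bigl(\frac12(\beta-\beta_1)J_*\bigr)$;
\item in the second copy, configurations $\omega',\zeta',\chi'$ with the same laws;
\item Bernoulli rungs, with parameter $\tanh^2(\beta J_*)$, at the vertices of $V$ that are joined to $\Gamma$ by a basic edge.
\end{itemize}
It is enough to bound the probability of $\mathcal A^c$ for this superposition.

The Bernoulli parameters are bounded away from $0$ for $\beta\geq\beta_0$, and they tend to $1$ exponentially fast as $\beta\to\infty$. So there is $c>0$ such that, in any box of radius $30N$, all Bernoulli edges and rungs are open with probability at least $1-q$, where $q=\sfe^{-c\beta}$.

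\smallskip\noindent\emph{Step 3: open blocks.}
Let $A=\{z:Q_z^+\cap\Gamma\neq\emptyset\}$. Choose a cube of indices $U$ so large that $A\subset U\setminus\partial U$ and $Q_z^+\cap\Lambda=\emptyset$ for all $z\in\partial U$. Say that $z\in U\setminus A$ is \emph{open in the first copy} if one of the following holds.
\begin{itemize}
\item The index $z$ is good for $\omega$. Let $\calC_z$ be a cluster as in (i).
\item The index $z$ is not good for $\omega$, but all basic edges in $Q_z^+$ are open in $\zeta$. Let $\calC_z=\hat B_z$, all of whose vertices are then connected by $\zeta$.
\end{itemize}
In both cases $\calC_z$ meets $B_z$. If two adjacent indices are open in the first copy, then their sets $\calC_z$ intersect.

Call $z\in U\setminus A$ \emph{open} if it is open in both copies, and \emph{closed} otherwise. Distinct indices that are congruent modulo $21$ have disjoint boxes $Q_z^+$. By Lemma~\ref{lem:block}, for any $j$ given indices,
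\begin{equation}\label{eq:closed}
\mathbb P(\text{all of them are closed})\leq(2\varepsilon q)^{j/21^d}.
\end{equation}

\smallskip\noindent\emph{Step 4: many open blocks near $\Gamma$.}
Let $\calO$ consist of $U^c$ and of the indices joined to $U^c$ by a path of adjacent open indices. This set is connected and disjoint from $A$. For $z\in\calO\cap U$, the set $\calC_z$ is connected to $\Lambda^c$ in each copy.

Let $H_1,\dots,H_m$ be the connected components of $\calO^c$ that meet $A$, and let $n=\sum_i|\partial H_i|$. These sets are simple. The blocks that they index cover $\Gamma$, so~\eqref{eq:diam} gives
\[
n\geq n_0:=\calL(\Gamma)/(2N+1).
\]
Every index in $\partial H_i$ is adjacent to $\calO$ but is not in $\calO$. Hence it is closed or it belongs to $A$.

For a given $n$, there are at most $C_1^n$ possible families $(H_i)$, with $C_1=C_1(d)$. To see this, order $A$ and list the sets so that each contains the first element of $A$ not covered by the previous ones. Then apply the bound on the number of simple sets, and sum over the compositions of $n$. Now choose $\varepsilon$ so that $2C_1(2\varepsilon)^{1/(2\cdot21^d)}\leq1/2$. By~\eqref{eq:closed}, the probability that at least half of the indices in $\bigcup_i\partial H_i$ are closed is at most
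\begin{equation}\label{eq:peierls}
\sum_{n\geq n_0}(2C_1)^n(2\varepsilon q)^{n/(2\cdot21^d)}\leq q^{n_0/(2\cdot21^d)}.
\end{equation}
Outside this event, at least $n_0/2$ indices of $A$ are adjacent to $\calO$. So at least $n_0/(4d)$ indices of $\calO\cap U$ are adjacent to $A$.

\smallskip\noindent\emph{Step 5: sprinkling.}
Condition on $\omega,\omega',\zeta,\zeta'$, and let $z\in\calO\cap U$ be adjacent to $A$. Then $\Gamma$ has a vertex within distance $23N$ of the centre of $B_z$. Follow the canonical path from the centre to this vertex, and let $v$ be its last vertex before it first meets $\Gamma$. Since $Q_z^+$ avoids $\Gamma$, the vertex $v$ is joined to every vertex of $B_z$ by basic edges of $V$, inside the box of radius $30N$ around the centre. If all edges of $\chi$ and $\chi'$ and all Bernoulli rungs in this box are open, then $\mathcal A$ occurs. This has conditional probability at least $1-q$.

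Distinct indices that are congruent modulo $31$ use disjoint boxes. Together with~\eqref{eq:frustration} and~\eqref{eq:peierls}, this gives
\[
Z_-(\Gamma)/Z_+(\Gamma)\leq q^{n_0/(2\cdot21^d)}+q^{n_0/(4d\cdot31^d)}.
\]
Since $q=\sfe^{-c\beta}$ and $n_0=\calL(\Gamma)/(2N+1)$, the lemma follows.
\end{proof}

\section{Sharp asymptotics in the saturated regime}\label{sec:sat}

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
We apply Theorem~\ref{thm:walk} with $R$ such that $J_x=\varepsilon\psi(x)\sfe^{-\rho(x)}$ for $\norm x>R$. In case (1), take $\varepsilon=1$, $J^0=J$ and any $\beta_0>\betac$. In case (2), let $R$ be the range of $J^0$. Put $D=\sup_zE(z)\sfe^{\rho(z)}/\psi(z)$. We claim that we can arrange
\begin{equation}\label{eq:small}
\rho\leq\frac{\lambda\beta}{2R}\norm\cdot\qquad\text{and}\qquad4\beta\varepsilon C_\psi^2D\leq\frac12 .
\end{equation}
The first condition holds for large $\beta$ in case (1). In case (2) it holds for all $\beta\geq\beta_0$ if $\delta=\lambda\beta_0/(2R)$. It implies
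\[
\beta D\leq\beta\sfe^{-\lambda\beta/R}\sup_z\frac{\sfe^{-\lambda\beta_0\norm z/(2R)}}{\psi(z)}.
\]
The right-hand side is bounded on $[\beta_0,\infty)$ and tends to $0$ as $\beta\to\infty$. So the second condition holds for large $\beta$ in case (1), and for small $\varepsilon$ in case (2).

\smallskip\noindent\emph{Step 1: an upper bound.}
By the triangle inequality for $\rho$ and by~\eqref{eq:small}, the walks from $0$ to $x$ with $k$ jumps have total weight at most
\begin{equation}\label{eq:kjumps}
\sfe^{-\rho(x)}D(4\beta\varepsilon D)^k\,\psi^{*(2k+1)}(x)\leq D\,2^{-k}\psi(x)\sfe^{-\rho(x)}.
\end{equation}
Thus $G_\beta\leq C\psi\sfe^{-\rho}$. Since $|\ell|\leq\rho$ and $\psi$ is summable, the series in~\eqref{eq:sharp} converges. It is at least $\beta G_\beta(0)^2>0$.

\smallskip\noindent\emph{Step 2: a single long edge.}
Let $\calE_M$ be the set of edges between $\Lambda_M$ and $x+\Lambda_M$. Let $S_M(x)$ be the total weight of the walks from $0$ to $x$ with no jump in $\calE_M$. We claim that
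\begin{equation}\label{eq:remainder}
\lim_{M\to\infty}\limsup_{x\to\infty}S_M(x)/J_x=0 .
\end{equation}
By~\eqref{eq:kjumps}, it is enough to treat walks with a fixed number $k$ of jumps. Such a walk has $2k+1$ increments. Call an increment \emph{large} if its norm exceeds $M'=M/(2k+1)$. For $\norm x>M$, at least one increment is large.

Suppose that exactly one is large. It cannot be a jump, because that jump would belong to $\calE_M$. So it is some $y_i-x_i$, and it lies within distance $M$ of $x$. The number of such walks is bounded in terms of $k$ and $M$. By the first condition in~\eqref{eq:small}, their total weight is $o(J_x)$.

Suppose that two increments $z,z'$ are large. Bound the weight as in~\eqref{eq:kjumps}, apply~\eqref{eq:admissible} to $\psi(z)\psi(z')$, and sum over $z$ at fixed $z+z'$. The total weight of these walks is at most $C_kJ_x\sum_{\norm z>M'}\varphi(z)$. This proves~\eqref{eq:remainder}.

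\smallskip\noindent\emph{Step 3: the main term.}
Fix $M$. For large $x$, the edges of $\calE_M$ satisfy $J_e\leq C_MJ_x$. We have
\[
\Bigl|\ind_{\xi\cap\calE_M\neq\emptyset}-\sum_{e\in\calE_M}\ind_{e\in\xi}\Bigr|\leq\sum_{e\neq e'\in\calE_M}\ind_{e,e'\in\xi},
\]
and by~\eqref{eq:long} the right-hand side has $W$-integral at most $C_MJ_x^2$. Also $\kappa_e=\beta J_e(\sigma_e+\sigma'_e)+O(J_e^2)$. Combine these facts with~\eqref{eq:insertion}, \eqref{eq:rep} and Lemma~\ref{lem:walk}, and let $\Lambda\uparrow\Zd$. We obtain
\begin{equation}\label{eq:main}
\Bigl|G_\beta(x)-\beta\sum_{y,z\in\Lambda_M}J_{x+z-y}\,T_x(y,z)\Bigr|\leq4S_M(x)+C_MJ_x^2,
\end{equation}
where, for two independent samples of the plus state,
\[
T_x(y,z)=\bbE\bigl[\sigma_0(\sigma_x-\sigma'_x)(\sigma_y\sigma_{x+z}+\sigma'_y\sigma'_{x+z})\bigr].
\]
The plus state is mixing, so as $x\to\infty$,
\[
T_x(y,z)\longrightarrow\langle\sigma_0\sigma_y\rangle^+_\beta\,G_\beta(z)-m^*(\beta)^2G_\beta(z)=G_\beta(y)G_\beta(z).
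\]
Along a regular sequence, $J_{x_n+z-y}/J_{x_n}\to\sfe^{-\ell(z-y)}$. Divide~\eqref{eq:main} by $J_{x_n}$, let $n\to\infty$, and then let $M\to\infty$. By~\eqref{eq:remainder}, this gives~\eqref{eq:sharp}.

Finally, every sequence tending to infinity has a regular subsequence. Hence $G_\beta(x)/J_x$ is bounded away from $0$ and $\infty$ for large $x$, and $\nu_\beta=\rho$.
\end{proof}

\begin{remark}
By the GHS inequality, the truncated two-point function in a field $h\geq0$ is at most $G_\beta$. The bounds of Theorems~\ref{thm:decay} and~\ref{thm:walk} therefore hold uniformly in $h\geq0$.
\end{remark}

\end{document}
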